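\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\arabic*),ref=(\arabic*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\wt}[1]{\mathord{\lVert #1 \rVert}}
\newcommand{\var}{\mathbf{var}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spt}{spt}
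\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A short proof of the non-uniqueness of Brakke flows]{A short proof of the non-uniqueness of Brakke flows starting from singular minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motegi proved that a stationary hypersurface is the initial datum of a non-static Brakke flow if, at one of its singular points, it stays close to a plane at all small scales.
We give a short proof of this theorem, based on the fact that the multiplicity of a Brakke flow contained in a plane is a non-increasing integer.
The proof uses neither Brakke's expanding holes lemma nor Huisken's monotonicity formula.
A supplement shows that the smallness constant can be chosen to depend only on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Mean curvature flow moves a hypersurface with normal velocity equal to its mean curvature, so its equilibria are the minimal surfaces.
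Brakke \cite{Bra78} extended the flow to varifolds, which allows the initial surface to be singular.
Uniqueness is lost in this extension.
A stationary integral varifold always defines a static Brakke flow, but one of its singularities may also open up and set the surface in motion.

Stuvard and Tonegawa \cite{ST25} studied this behavior under the name of \emph{dynamical instability}.
Given a stationary hypersurface $\Gamma_0$ in a strictly convex domain of $\R^{n+1}$, call a Brakke flow \emph{non-trivial} if it attains the initial datum $\Gamma_0$ continuously, keeps the boundary of $\Gamma_0$ fixed, and has mass less than $\haus^n(\Gamma_0)$ at every positive time.
They constructed such a flow when the blow-ups of $\Gamma_0$ at some point converge to a plane of multiplicity at least two faster than $(\log(1/r))^{-1/2}$.
Motegi \cite{Mot26} removed the rate of convergence, and allowed tangent cones that are neither flat nor unique.
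The purpose of this paper is to give a simpler proof of his theorem.

\begin{theorem}[Motegi]\label{thm:intro}
Given $\Theta_0>1$, there is $\mu_0=\mu_0(n,\Theta_0)\in(0,1)$ with the following property.
Let $\Gamma_0$ be a closed countably $n$-rectifiable set that is stationary with multiplicity one and whose density at the origin lies in $(1,\Theta_0]$.
If
\[
\limsup_{R\to0}R^{-n-2}\int_{\Gamma_0\cap U_R}\abs{T^\perp x}^2\,d\haus^n(x)\le\mu_0^2
\]
for some $n$-dimensional subspace $T$, then a non-trivial Brakke flow starts from $\Gamma_0$.
\end{theorem}

Theorem~\ref{thm:main} gives the full statement, which is that of \cite[Theorem~3.4]{Mot26}.
Classes of minimal surfaces to which it applies are discussed in \cite[Section~1]{Mot26}.

As in \cite{ST25} and \cite{Mot26}, we modify $\Gamma_0$ in a ball of radius $\eps$ so that only one sheet remains there, run the flow, and let $\eps\to0$.
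One has to show that this ``hole'' grows at a rate independent of $\eps$.
Both papers do so with Brakke's expanding holes lemma, whose error term is estimated by means of Huisken's monotonicity formula.
In the setting of Theorem~\ref{thm:intro} the errors need not be summable over the scales.
Motegi overcomes this by using integrality: he introduces a stopping time, bounds it from below, blows up at that time, and applies a second compactness argument to a time slice of the blow-up.

The idea of our proof is to let the flatness tend to zero in the blow-up itself, so that there is no error term to estimate.
Fix $\alpha\in(1,2)$.
We show that, for a flow with sufficiently flat initial datum,
\[
\frac{\wt{V_{r^2}}(U_r)}{\omega_nr^n}\le\alpha
\quad\Longrightarrow\quad
\frac{\wt{V_{4r^2}}(U_{2r})}{\omega_n(2r)^n}\le\alpha .
\]
If this failed for flatter and flatter data, a limit flow would lie in a plane.
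Its multiplicity would be a non-increasing integer that is at most $\alpha$ at time $r^2$ and at least $\alpha$ at time $4r^2$, which is impossible.
Since the same $\alpha$ appears on both sides, the implication can be iterated from the scale $\eps$ up to a fixed scale.
The only a priori estimate needed is comparison with shrinking spheres.
The hole can also be made more simply: in place of the Lipschitz deformation of \cite[Lemma~4.1]{ST25}, we cut out a ball and insert a disk and a spherical band.

The approximation scheme is due to Stuvard and Tonegawa.
The use of integrality, with a threshold given by Allard's theorem, is due to Motegi, and Lemma~\ref{lem:planar} is a version for flows of an argument in \cite[Lemma~7.2]{Mot26}.
White's expanding hole theorem \cite[Section~4]{Whi00}, on holes in flows confined to thin slabs, is close in spirit.
We use no result of \cite{ST25} or \cite{Mot26}.
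Apart from classical facts on varifolds and sets of finite perimeter, we quote only the compactness theorem for Brakke flows and the existence theorem of \cite{ST21}, on which the earlier proofs also rely.

Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:main} states the theorem in full.
In Section~\ref{sec:hole} we make the hole and construct the limit flow.
Section~\ref{sec:doubling} proves the implication above, and Section~\ref{sec:proof} completes the proof.
Section~\ref{sec:supplement}, which is not needed for Theorem~\ref{thm:intro}, shows that $\mu_0$ can be chosen independently of $\Theta_0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

Let $n\ge1$.
We write $U_r(x)$ for the open ball in $\R^{n+1}$ with center $x$ and radius $r$, and $U_r=U_r(0)$.
The symbols $\clos$ and $\conv$ denote closure and convex hull in $\R^{n+1}$, the Hausdorff and Lebesgue measures are $\haus^n$ and $\leb^{n+1}$, and $\omega_k$ is the volume of the unit ball of $\R^k$.
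An $n$-dimensional subspace $S$ is identified with the orthogonal projection onto it, and $S\cdot B=\tr(SB)$ for a matrix $B$.
A set $E$ of finite perimeter has characteristic function $\chi_E$, perimeter measure $\wt{\nabla\chi_E}$, and reduced boundary $\partial^*E$.
Radon measures converge in duality with compactly supported continuous functions.
Under this convergence, the measure of an open set is lower semicontinuous and that of a compact set is upper semicontinuous.

\subsection{Varifolds}

We refer to \cite{All72,Sim83} for the theory of varifolds.
Let $V$ be an $n$-varifold in an open set $W\subset\R^{n+1}$, with weight measure $\wt V$.
It is integral if $V=\var(\Gamma,\theta)$ for a countably $n$-rectifiable set $\Gamma$ and an integer-valued multiplicity $\theta\ge0$.
It has generalized mean curvature $h=h(V,\cdot)\in L^1_{\mathrm{loc}}(\wt V;\R^{n+1})$ if
\begin{equation}\label{eq:h}
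\delta V(g)\coloneqq\int S\cdot\nabla g(x)\,dV(x,S)=-\int g\cdot h\,d\wt V
\qquad\text{for all }g\in C^1_c(W;\R^{n+1}),
\end{equation}
and it is stationary if $h=0$.
We use three classical facts about integral varifolds.
\begin{enumerate}[label=(V\arabic*),ref=(V\arabic*)]
\item\label{V:perp} If $V$ has generalized mean curvature $h$, then $Sh(x)=0$ for $V$-a.e.\ $(x,S)$ \cite[5.8]{Bra78}.
\item\label{V:mono} If $V$ is stationary, then the density $\Theta^n(\wt V,x)=\lim_{r\to0}\wt V(U_r(x))/(\omega_nr^n)$ exists at every point, and $\wt V(U_r(x))\ge\omega_nr^n$ whenever $x\in\spt\wt V$ and $U_r(x)\subset W$ \cite[\S17]{Sim83}.
\item\label{V:gap} There is $\alpha=\alpha(n)\in(1,2)$ such that, if $V$ is stationary, its density takes no value in $(1,\alpha]$. This is a consequence of Allard's regularity theorem \cite[\S8]{All72}.
\end{enumerate}

\subsection{Brakke flows}

\begin{definition}
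Let $I$ be an interval. A family $\{V_t\}_{t\in I}$ of $n$-varifolds in $W$ is a \emph{Brakke flow} if:
\begin{enumerate}
\item for a.e.\ $t$, the varifold $V_t$ is integral and has generalized mean curvature $h=h(V_t,\cdot)$;
\item $\sup_{t\in J}\wt{V_t}(K)+\int_J\int_K\abs h^2\,d\wt{V_t}\,dt<\infty$ for all compact sets $K\subset W$ and $J\subset I$;
\item for all $t_1<t_2$ in $I$ and all non-negative $\phi\in C^1_c(W\times I)$,
\begin{equation}\label{eq:brakke}
\wt{V_t}(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}
\le\int_{t_1}^{t_2}\!\!\int\bigl(-\phi\abs h^2+\nabla\phi\cdot h+\partial_t\phi\bigr)\,d\wt{V_t}\,dt .
\end{equation}
\end{enumerate}
The flow has \emph{fixed boundary} $\Sigma\subset\partial W$ if $\clos(\spt\wt{V_t})\setminus W=\Sigma$ for every $t\in I$.
\end{definition}

Restrictions and parabolic rescalings of Brakke flows are Brakke flows.
Only the values of $\phi$ for $t\in[t_1,t_2]$ enter \eqref{eq:brakke}, so we omit cut-offs in time.

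\begin{theorem}[{\cite[7.1]{Ilm94}, \cite[Section~3.3]{Ton19}}]\label{thm:compactness}
Let $I=[a,b)$ with $b\le\infty$, and let $\{V^j_t\}_{t\in I}$ be Brakke flows in $W$ with $\sup_j\sup_{t\in I}\wt{V^j_t}(K)<\infty$ for each compact $K\subset W$.
Then there is a Brakke flow $\{V_t\}_{t\in I}$ in $W$ such that, along a subsequence, $\wt{V^j_t}\to\wt{V_t}$ for every $t\in I$.
\end{theorem}

By a diagonal argument, the flows may also be defined in open sets increasing to $W$.
The next lemma is the standard comparison with shrinking spheres; see \cite[3.6, 3.7]{Bra78} and \cite{Eck04}.

\begin{lemma}\label{lem:ball}
Let $\{V_t\}_{t\ge0}$ be a Brakke flow in $W$, and let $U_\rho(y)\subset\subset W$.
\begin{enumerate}
\item\label{ball:avoid} If $\wt{V_0}(U_\rho(y))=0$ and $\abs{x-y}^2<\rho^2-2nt$, then $x\notin\spt\wt{V_t}$.
\item\label{ball:mass} If $0\le t\le\rho^2/(8n)$, then $\wt{V_t}(U_{\rho/2}(y))\le8\wt{V_0}(U_\rho(y))$.
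\end{enumerate}
\end{lemma}

\begin{proof}
For a test function $\phi$ of class $C^2$, we drop $-\phi\abs h^2$ from \eqref{eq:brakke} and use \eqref{eq:h} with $g=\nabla\phi$ to get
\begin{equation}\label{eq:heat}
\wt{V_t}(\phi(\cdot,t))\Big|_{t=t_1}^{t_2}
\le\int_{t_1}^{t_2}\!\!\int\bigl(\partial_t\phi-S\cdot\nabla^2\phi\bigr)\,dV_t(x,S)\,dt .
\end{equation}
Take $\phi=u_+^3$, where $u=\rho^2-\abs{x-y}^2-2nt$ and $u_+=\max\{u,0\}$.
The integrand equals $-24u_+\abs{S(x-y)}^2\le0$, and hence $\wt{V_t}(\phi(\cdot,t))\le\rho^6\wt{V_0}(U_\rho(y))$.
This gives \ref{ball:avoid}.
It also gives \ref{ball:mass}, because $u\ge\rho^2/2$ on $U_{\rho/2}(y)$ when $t\le\rho^2/(8n)$.
\end{proof}

\section{Main result}\label{sec:main}

The hypotheses are those of \cite[Section~3]{Mot26}. The first group describes the class of initial data.

\begin{assumption}\label{asm:surface}
Let $N\ge2$.
\begin{enumerate}
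\item\label{A1} The domain $U\subset\R^{n+1}$ is bounded and strictly convex, and $\partial U$ is of class $C^2$.
\item The set $\Gamma_0\subset U$ is relatively closed and countably $n$-rectifiable, and $\haus^n(\Gamma_0)<\infty$.
\item The set $U\setminus\Gamma_0$ is the disjoint union of non-empty open sets $E_{0,1},\dots,E_{0,N}$.
\item\label{A4} The set $\partial\Gamma_0\coloneqq\clos(\Gamma_0)\setminus U$ is non-empty, and each of its points lies in the closure of $\clos(E_{0,i})\setminus(U\cup\partial\Gamma_0)$ for at least two indices $i$.
\item\label{A5} $\haus^n\bigl(\Gamma_0\setminus\bigcup_i\partial^*E_{0,i}\bigr)=0$.
\end{enumerate}
\end{assumption}

The second group concerns the singular point. Its parameters are $\Theta_0>1$ and $\mu\in(0,1)$.

\begin{assumption}\label{asm:point}
Assumption~\ref{asm:surface} holds, $0\in\Gamma_0$, and $V_0=\var(\Gamma_0,1)$ satisfies:
\begin{enumerate}
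\item $V_0$ is stationary in $U$, and $\spt\wt{V_0}=\Gamma_0$;
\item $1<\Theta^n(\wt{V_0},0)\le\Theta_0$;
\item $\limsup_{R\to0}R^{-n-2}\int_{U_R}\abs{T^\perp x}^2\,d\wt{V_0}\le\mu^2$ for some $n$-dimensional subspace $T$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:main}
Given $\Theta_0>1$, there is $\mu_0=\mu_0(n,\Theta_0)\in(0,1)$ with the following property.
Under Assumption~\ref{asm:point} with $\mu=\mu_0$, there is a Brakke flow $\{V_t\}_{t\ge0}$ in $U$ with fixed boundary $\partial\Gamma_0$ that satisfies
\begin{enumerate}
\item\label{main:initial} $\lim_{t\searrow0}\wt{V_t}=\wt{V_0}=\haus^n\lfloor_{\Gamma_0}$;
\item\label{main:drop} $\wt{V_t}(U)<\wt{V_0}(U)$ for every $t>0$.
\end{enumerate}
\end{theorem}

From now on we take $T=\R^n\times\{0\}$, write $e$ for the last coordinate vector, and set
\[
C_\beta=\{x\in\R^{n+1}:\abs{x_{n+1}}\le\beta\abs x\}\qquad\text{for }\beta\in(0,1).
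\]

\section{Hole nucleation}\label{sec:hole}

We first replace $\Gamma_0$ by a single disk near the origin.

\begin{lemma}\label{lem:hole}
Let $\beta\in(0,1)$, and let Assumption~\ref{asm:point} hold with $2\mu^2\le\omega_n(\beta/4)^{n+2}$.
Then there is a ball $U_R\subset\subset U$ such that, for each $\eps\in(0,R)$, there are sets $\Gamma^\eps_0,E^\eps_{0,1},\dots,E^\eps_{0,N}$ that satisfy Assumption~\ref{asm:surface}\,\ref{A1}--\ref{A4} and the following:
\begin{enumerate}
\item\label{hole:outside} outside $\clos U_\eps$ they coincide with $\Gamma_0,E_{0,1},\dots,E_{0,N}$;
\item\label{hole:disk} $\Gamma_0^\eps\cap U_\eps=T\cap U_\eps$;
\item\label{hole:cone} $\Gamma_0^\eps\cap U_R\subset C_\beta$;
\item\label{hole:mass} $\haus^n(\Gamma_0^\eps\cap U_\rho)\le M\rho^n$ for all $\rho\in(0,R]$, where $M=(2\Theta_0+1)\omega_n+(n+1)\omega_{n+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
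Choose $R$ so small that $U_{2R}\subset\subset U$, no $E_{0,i}$ is contained in $\clos U_R$, and
\[
\haus^n(\Gamma_0\cap U_\rho)\le2\Theta_0\omega_n\rho^n,\qquad
\int_{\Gamma_0\cap U_\rho}x_{n+1}^2\,d\haus^n\le2\mu^2\rho^{n+2}
\qquad\text{for }0<\rho\le2R.
\]
Let $y\in\Gamma_0\cap U_R$ with $d=\abs{y_{n+1}}>0$.
The ball $U_{d/2}(y)$ lies in $U_{2\abs y}$, and $\abs{x_{n+1}}\ge d/2$ on it.
By \ref{V:mono},
\[
\omega_n(d/2)^{n+2}\le2\mu^2(2\abs y)^{n+2}\le\omega_n(\beta\abs y/2)^{n+2}.
\]
Thus $\Gamma_0\cap U_R\subset C_\beta$.

The two convex sets $D_\pm=\{x\in U_R:\pm x_{n+1}>\beta\abs x\}$ therefore miss $\Gamma_0$, so $D_\pm\subset E_{0,i_\pm}$ for some indices $i_\pm$, possibly equal.
Remove $\clos U_\eps$ from every $E_{0,i}$.
Then, for each sign, add $D_\pm\cup\{x\in U_\eps:\pm x_{n+1}>0\}$ to the set with index $i_\pm$.
The resulting sets $E^\eps_{0,i}$ are open, non-empty, and disjoint, and the complement of their union in $U$ is
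\[
\Gamma_0^\eps=(\Gamma_0\setminus\clos U_\eps)\cup(T\cap U_\eps)\cup(C_\beta\cap\partial U_\eps).
\]
This set is relatively closed and countably $n$-rectifiable, it has finite measure, and nothing has changed near $\partial U$.
Properties \ref{hole:outside}--\ref{hole:cone} are immediate.
So is \ref{hole:mass}, since the disk and the band have total area at most $(\omega_n+(n+1)\omega_{n+1})\eps^n$.
\end{proof}

Applied to these data, the existence theorem of Stuvard and Tonegawa reads as follows. It requires only conditions \ref{A1}--\ref{A4} of Assumption~\ref{asm:surface}.

\begin{theorem}[{\cite[Definition~2.1, Theorems~2.2 and~2.3]{ST21}}]\label{thm:existence}
There are a Brakke flow $\{V^\eps_t\}_{t\ge0}$ in $U$ with $\wt{V_0^\eps}=\haus^n\lfloor_{\Gamma_0^\eps}$ and, for each $t\ge0$, disjoint open sets $E^\eps_1(t),\dots,E^\eps_N(t)\subset U$ with $E_i^\eps(0)=E^\eps_{0,i}$, such that:
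\begin{enumerate}[label=(\alph*),ref=(\alph*)]
\item\label{ex:energy} $\wt{V^\eps_\tau}(U)+\int_0^\tau\int_U\abs h^2\,d\wt{V^\eps_t}\,dt\le\wt{V^\eps_0}(U)$ for all $\tau>0$;
\item\label{ex:hull} for $t>0$, the set $\conv(\clos\Gamma^\eps_0)$ contains $\spt\wt{V^\eps_t}$, and outside it $E^\eps_i(t)$ coincides with $E^\eps_{0,i}$;
\item\label{ex:perimeter} $\sum_i\wt{\nabla\chi_{E^\eps_i(t)}}\le2\wt{V^\eps_t}$ for all $t\ge0$;
\item\label{ex:continuity} each map $t\mapsto\chi_{E_i^\eps(t)}$ is continuous from $[0,\infty)$ to $L^1(U)$.
\end{enumerate}
\end{theorem}

Next we let $\eps\to0$.
The following proposition is the counterpart of \cite[Proposition~4.3]{ST25}, and its proof uses the moving sets as in \cite{ST21,ST25}.
We give the details because our approximating surfaces are different.

\begin{proposition}\label{prop:limit}
Every sequence $\eps_j\to0$ in $(0,R)$ has a subsequence along which $\wt{V^{\eps_j}_t}\to\wt{V_t}$ for all $t\ge0$, where $\{V_t\}_{t\ge0}$ is a Brakke flow in $U$ with fixed boundary $\partial\Gamma_0$ that satisfies Theorem~\ref{thm:main}\,\ref{main:initial}.
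\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hole}\,\ref{hole:outside} and \ref{hole:mass}, $\wt{V^\eps_0}\to\haus^n\lfloor_{\Gamma_0}$ in total variation.
Theorem~\ref{thm:compactness} and \ref{ex:energy} then give a limit flow with $\wt{V_0}=\haus^n\lfloor_{\Gamma_0}$ and $\wt{V_t}(U)\le\wt{V_0}(U)$.
For each $t>0$, we use \ref{ex:perimeter} and compactness in $BV$ to choose a further subsequence, depending on $t$, along which the sets $E_i^{\eps_j}(t)$ converge in $L^1(U)$ to sets $F_i(t)$.
These are disjoint up to null sets, and
\begin{equation}\label{eq:perimeter}
\sum_i\wt{\nabla\chi_{F_i(t)}}\le2\wt{V_t}.
\end{equation}

\emph{The boundary.}
At $t=0$ the boundary condition holds by assumption, so let $t>0$.
The set $K=\conv(\clos\Gamma_0\cup\clos U_R)$ is compact, and $K\setminus U=\partial\Gamma_0$ by strict convexity.
By \ref{ex:hull}, $\spt\wt{V_t}\subset K$, and $F_i(t)$ agrees with $E_{0,i}$ a.e.\ outside $K$.
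In particular, $\clos(\spt\wt{V_t})\setminus U\subset\partial\Gamma_0$.
Conversely, let $x\in\partial\Gamma_0$, $\rho>0$, and $W=U\cap U_\rho(x)$.
By Assumption~\ref{asm:surface}\,\ref{A4}, the open set $(W\cap E_{0,i})\setminus K$ is non-empty for two indices $i$.
For either of them, $\chi_{F_i(t)}$ is not a.e.\ constant on the convex set $W$, so $\wt{V_t}(W)>0$ by \eqref{eq:perimeter}.
Hence $x\in\clos(\spt\wt{V_t})$.

\emph{The initial datum.}
Let $U_\rho(y)\subset\subset E_{0,i}$. Then $U_\rho(y)\subset E_{0,i}^{\eps_j}$ for large $j$.
For such $j$ and $t\le\rho^2/(8n)$, Lemma~\ref{lem:ball}\,\ref{ball:mass} gives $\wt{V_t^{\eps_j}}(U_{\rho/2}(y))=0$.
By \ref{ex:perimeter}, the characteristic function of $E^{\eps_j}_i(t)$ is then a.e.\ constant on $U_{\rho/2}(y)$, and by \ref{ex:continuity} the constant is $1$.
So $F_i(t)$ contains almost all of $U_{\rho/2}(y)$ for $0<t\le\rho^2/(8n)$.
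Countably many of these smaller balls cover $E_{0,i}$, and thus $\leb^{n+1}(E_{0,i}\setminus F_i(t))\to0$ as $t\searrow0$.
Since the $E_{0,i}$ cover almost all of $U$ and the $F_i(t)$ are disjoint, $F_i(t)\to E_{0,i}$ in $L^1(U)$.

Let $\sigma$ be any subsequential limit of $\wt{V_t}$ as $t\searrow0$.
By \eqref{eq:perimeter} and the lower semicontinuity of perimeter,
\[
2\sigma\ge\sum_i\wt{\nabla\chi_{E_{0,i}}}=2\haus^n\lfloor_{\Gamma_0}.
\]
The equality follows from Assumption~\ref{asm:surface}\,\ref{A5}, because $\haus^n$-a.e.\ point of $U\cap\bigcup_i\partial^*E_{0,i}$ lies in exactly two of the reduced boundaries \cite[Theorem~4.17]{AFP00}.
As $\sigma(U)\le\haus^n(\Gamma_0)$, we conclude that $\sigma=\haus^n\lfloor_{\Gamma_0}$.
\end{proof}

\section{Doubling the hole}\label{sec:doubling}

We begin with flows that lie exactly in $T$.

\begin{lemma}\label{lem:planar}
Let $W$ be $\R^{n+1}$ or a ball centered at the origin, and let $\{V_t\}_{t\in I}$ be a Brakke flow in $W$ with $\spt\wt{V_t}\subset T$ for all $t$.
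Then $\wt{V_{t_2}}\le\wt{V_{t_1}}$ whenever $t_1<t_2$, and for a.e.\ $t$ the measure $\wt{V_t}$ is a constant integer multiple of $\haus^n\lfloor_{T\cap W}$.
\end{lemma}

\begin{proof}
For a.e.\ $t$ we have $V_t=\var(T\cap W,\theta_t)$ with $\theta_t$ integer-valued, and $Th=0$ by \ref{V:perp}.
For any $g\in C^1_c(W;\R^{n+1})$ we have $T\cdot\nabla g=T\cdot\nabla(Tg)$, and so
\[
\int_{T\cap W}\theta_t\,T\cdot\nabla g\,d\haus^n=\delta V_t(g)=\delta V_t(Tg)=-\int Tg\cdot h\,d\wt{V_t}=0.
\]
Hence $h=0$, and $\theta_t$ is constant because its distributional gradient on $T\cap W$ vanishes.
With $h=0$ and $\phi$ independent of time, \eqref{eq:brakke} gives $\wt{V_{t_2}}(\phi)\le\wt{V_{t_1}}(\phi)$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:doubling}
Given $\alpha\in(1,2)$ and $M>0$, there is $\beta=\beta(n,\alpha,M)\in(0,1/4)$ with the following property.
Let $\{V_t\}_{t\ge0}$ be a Brakke flow in $U_R$ such that $\spt\wt{V_0}\subset C_\beta$ and
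\begin{equation}\label{eq:growth}
\wt{V_0}(U_\rho)\le M\rho^n\qquad\text{for all }\rho\in(0,R].
\end{equation}
Then, for $0<r\le\beta R$ and $s\in\{0,r^2\}$,
\[
\wt{V_s}(U_r)\le\alpha\omega_nr^n
\quad\Longrightarrow\quad
\wt{V_{4r^2}}(U_{2r})\le\alpha\omega_n(2r)^n .
\]
\end{lemma}

\begin{proof}
Suppose that the statement fails for $\beta=1/j$ for every $j\ge5$.
Rescaling so that $r=1$, we obtain Brakke flows $\{V^j_t\}_{t\ge0}$ in $U_j$ that satisfy \eqref{eq:growth} for $\rho\le j$ and
\begin{equation}\label{eq:counter}
\spt\wt{V^j_0}\subset C_{1/j},\qquad
\wt{V^j_s}(U_1)\le\alpha\omega_n,\qquad
\wt{V^j_4}(U_2)>\alpha\omega_n2^n .
\end{equation}
Along a subsequence, $s\in\{0,1\}$ does not depend on $j$.

We claim that, for any $L,d>0$ and all sufficiently large $j$,
\begin{equation}\label{eq:slab}
\spt\wt{V_t^j}\cap U_L\subset\{\abs{x_{n+1}}<d\}\qquad\text{for all }t\in[0,5].
\end{equation}
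By symmetry it suffices to consider $x\in U_L$ with $x_{n+1}\ge d$.
Put $\rho=10n/d$ and $y=x+\rho e$.
The ball $U_{\rho+d/2}(y)$ lies in $\{z\in U_{L+2\rho+d}:z_{n+1}>d/2\}$.
This set does not depend on $x$, and for large $j$ it misses $C_{1/j}$ and is compactly contained in $U_j$.
Since $\abs{x-y}^2<(\rho+d/2)^2-10n$, the claim follows from Lemma~\ref{lem:ball}\,\ref{ball:avoid}.

By \eqref{eq:growth} and Lemma~\ref{lem:ball}\,\ref{ball:mass}, $\wt{V^j_t}(U_{\rho/2})\le8M\rho^n$ for $t\le5$ and $\sqrt{40n}\le\rho<j$.
Theorem~\ref{thm:compactness} therefore gives a limit Brakke flow $\{V_t\}_{t\in[0,5)}$ in $\R^{n+1}$, which is supported in $T$ by \eqref{eq:slab}.
By Lemma~\ref{lem:planar}, there are a time $t\in(1,4)$ and an integer $\theta$ such that $\wt{V_4}\le\wt{V_t}=\theta\haus^n\lfloor_T\le\wt{V_s}$.
Passing to the limit in \eqref{eq:counter}, we find
\[
\theta\omega_n\le\wt{V_s}(U_1)\le\alpha\omega_n
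\qquad\text{and}\qquad
\theta\omega_n2^n\ge\wt{V_4}(\clos U_2)\ge\alpha\omega_n2^n .
\]
Thus $\theta=\alpha$, which is not an integer.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Take $\alpha$ from \ref{V:gap}, $M$ from Lemma~\ref{lem:hole}\,\ref{hole:mass}, and $\beta=\beta(n,\alpha,M)$ from Lemma~\ref{lem:doubling}.
Define $\mu_0\in(0,1)$ by $2\mu_0^2=\omega_n(\beta/4)^{n+2}$; it depends only on $n$ and $\Theta_0$.
Let Assumption~\ref{asm:point} hold with $\mu=\mu_0$, take $R$ from Lemma~\ref{lem:hole}, and set $r_k=2^{-k}\beta R$.
Write $\{V^j_t\}_{t\ge0}$ for the flow of Theorem~\ref{thm:existence} with $\eps=r_j$, and let $\{V_t\}_{t\ge0}$ be a subsequential limit given by Proposition~\ref{prop:limit}.
Only conclusion \ref{main:drop} remains to be proved.

By Lemma~\ref{lem:hole}, the restriction of each $\{V^j_t\}_{t\ge0}$ to $U_R$ satisfies the hypotheses of Lemma~\ref{lem:doubling}, and $\wt{V^j_0}(U_{r_j})=\omega_nr_j^n$.
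Apply Lemma~\ref{lem:doubling} with $r=r_j$ and $s=0$, and then successively with $r=r_{j-1},\dots,r_1$ and $s=r^2$.
This gives $\wt{V^j_{r_k^2}}(U_{r_k})\le\alpha\omega_nr_k^n$ for $0\le k<j$.
Letting $j\to\infty$, we obtain
\begin{equation}\label{eq:hole}
\wt{V_{r_k^2}}(U_{r_k})\le\alpha\omega_nr_k^n\qquad\text{for all }k\ge0 .
\end{equation}

Suppose that $\wt{V_\tau}(U)\ge\wt{V_0}(U)$ for some $\tau>0$.
We have $\wt{V^j_0}(U)\to\wt{V_0}(U)$ and $\liminf_j\wt{V^j_\tau}(U)\ge\wt{V_\tau}(U)$, so Theorem~\ref{thm:existence}\,\ref{ex:energy} shows that
\[
D_j\coloneqq\int_0^\tau\!\!\int_U\abs{h(V^j_t,\cdot)}^2\,d\wt{V^j_t}\,dt\to0 .
\]
For non-negative $\phi\in C^1_c(U)$ and $0\le t_1<t_2\le\tau$, \eqref{eq:brakke} and the Cauchy--Schwarz inequality give
\[
\wt{V^j_{t_2}}(\phi)-\wt{V^j_{t_1}}(\phi)\le\sup\abs{\nabla\phi}\,\bigl(\tau\wt{V^j_0}(U)D_j\bigr)^{1/2}\to0 .
\]
Hence $\wt{V_\tau}\le\wt{V_t}\le\wt{V_0}$ for all $t\in[0,\tau]$.
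Since $\wt{V_\tau}(U)\ge\wt{V_0}(U)$, these finite measures are all equal.
Now \eqref{eq:hole} yields $\wt{V_0}(U_{r_k})\le\alpha\omega_nr_k^n$ for large $k$, and so $1<\Theta^n(\wt{V_0},0)\le\alpha$.
This contradicts \ref{V:gap} and proves the theorem. \qed

\section{Independence of the density bound}\label{sec:supplement}

The constant $\mu_0$ depends on $\Theta_0$ only through \eqref{eq:growth}, which was used to bound the mass before passing to a limit.
One further test function shows that the hole itself supplies this bound.

\begin{proposition}
Lemma~\ref{lem:doubling} holds without \eqref{eq:growth}, with $\beta=\beta(n,\alpha)$.
Consequently, $\mu_0$ in Theorem~\ref{thm:main} can be chosen to depend only on $n$.
\end{proposition}

\begin{proof}
Take counterexamples satisfying \eqref{eq:counter}. The proof of \eqref{eq:slab} did not use \eqref{eq:growth}.
Let $d>0$ be small, and let $j$ be so large that \eqref{eq:slab} holds with $L=8$.
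For $t\in[s,5]$, set
\[
u=1+8(t-s)-\abs x^2+A(x_{n+1}^2-d^2),\qquad A=2n+8 .
\]
Where $u>0$,
\[
(\partial_t-S\cdot\nabla^2)u^3=3Au^2(1-2\abs{Se}^2)-6u\abs{S\nabla u}^2 .
\]
We claim that this is at most $A^2u^3$ if $\abs{x_{n+1}}<d$.
This is clear when $\abs{Se}^2\ge1/2$ or $u\ge3/A$.
In the remaining case $u<3/10$, so $\abs{Tx}^2\ge7/10-Ad^2$.
If $\nu$ is a unit normal to $S$, then $\abs{T\nu}^2=\abs{Se}^2<1/2$, so $\abs{STx}^2=\abs{Tx}^2-(T\nu\cdot Tx)^2\ge\abs{Tx}^2/2$.
Since $\nabla u=-2Tx+2(A-1)x_{n+1}e$, we get $\abs{S\nabla u}\ge\sqrt2\abs{Tx}-2Ad\ge1$, provided that $d$ is small in terms of $n$.
The claim now follows from the inequality $3Au^2-6u\le A^2u^3$, which holds for all $u>0$.

Choose a non-negative $\zeta\in C_c^2(U_8)$ with $\zeta=1$ on $U_7$, and apply \eqref{eq:heat} to $\phi=\exp(-A^2t)\,\zeta u_+^3$.
On $\spt\wt{V_t^j}\cap U_8$ we have $u\le1+8(t-s)-\abs x^2$, which is negative outside $U_7$.
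So the derivatives of $\zeta$ do not contribute, and the integrand in \eqref{eq:heat} is non-positive.
It follows that
\[
\int_{U_7}\bigl(1+8(t-s)-\abs x^2-Ad^2\bigr)_+^3\,d\wt{V^j_t}
\le\exp(5A^2)\,\wt{V_s^j}(U_1)\le\exp(5A^2)\,\alpha\omega_n .
\]
As $d$ is arbitrarily small, Theorem~\ref{thm:compactness} applies both in $U_1\times[s,5)$ and in $U_3\times[s+1,5)$.
Along a common subsequence we obtain two limit flows, supported in $T$, whose weights agree on the overlap.
By Lemma~\ref{lem:planar}, at some $t\in(s+1,4)$ both have the same constant integer multiplicity $\theta$.
As before, the first flow gives $\theta\le\alpha$ and the second gives $\theta\ge\alpha$, a contradiction.
The last assertion follows by using this $\beta$ in Section~\ref{sec:proof}.
\end{proof}

\end{document}
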